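\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dens}{dens}
\newcommand{\one}{\mathbf 1}

\allowdisplaybreaks

\title{Davenport's problem for groups and a quantitative form of the Herzog--Sch\"onheim conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\parbox[h]{6in}{\textbf{Abstract:}
We show that there is an absolute constant $c>0$ such that, in any solvable group, cosets with distinct indices $n_i>4$ satisfy $\sum 1/n_i\ge 1+c$ if they form a finite covering, and $\sum 1/n_i\le 1-c$ if they are pairwise disjoint. The same holds in an arbitrary group, provided only that the subgroups of index below an absolute bound have solvable coset actions. Without the restriction $n_i>4$, the gap is at least a constant times a natural uncovered density, and this order is best possible. As a consequence, we determine the indices of all exact systems, finite or infinite, with distinct indices and reciprocal sum $1$ in solvable groups.
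}}

\vskip 25pt
\section{Introduction}

The objects we study are the following.

\begin{definition}
A \textit{system} in a group $G$ is a finite or countably infinite list of left cosets $C_i=a_iH_i$, where each $H_i$ is a subgroup of finite index $n_i>1$. The system is \textit{distinct} if no two $n_i$ are equal, \textit{disjoint} if no two $C_i$ meet, and a \textit{covering} if the union of the $C_i$ is $G$. A disjoint covering is called \textit{exact}. We write $G_H$ for the permutation group that $G$ induces on the cosets of $H$, and we call a coset of $H$ \textit{solvable} if $G_H$ is solvable.
\end{definition}

For $G=\mathbb Z$, a theorem of L.~Mirsky and D.~J.~Newman (see \cite{erdos1952}) says that every finite distinct covering has
\begin{equation}\label{mn}
\sum_i \frac1{n_i}>1.
\end{equation}
Two questions grew out of this inequality.

The first, raised by H.~Davenport in 1952, is whether a lower bound on the $n_i$ keeps the sum away from $1$. P.~Erd\H os and J.~Selfridge \cite{erdos1973} expected $n_i>4$ to be enough, and M.~Filaseta and A.~Kalogirou \cite{fk} proved this, with a gap of $\exp(-3.363054\cdot10^{21})$. With J.~Klein \cite{fkk}, they later obtained the gap $10^{-28}$ when the least modulus is a prime $\ge 11$.

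The second, raised by M.~Herzog and J.~Sch\"onheim \cite{hs} in 1974, is whether \eqref{mn} holds in every group. Their conjecture was established for nilpotent groups by M.~A.~Berger, A.~Felzenbaum and A.~S.~Fraenkel \cite{bff}, and for cosets of subnormal subgroups by Z.-W.~Sun \cite{sun}. Recent preprints of M.~Menon \cite{menon} and of C.~B.~Owens and G.~L.~W.~Hart \cite{oh} settle it for solvable groups and for almost simple groups, respectively. These results exclude equality in \eqref{mn}. Our subject is Davenport's question in the setting of groups.

\begin{theorem}\label{thmone}
There are absolute constants $N$ and $c>0$ with the following property. Take a distinct system in any group, with all indices exceeding $4$, and suppose that its cosets of index at most $N$ are solvable.
\begin{enumerate}
\item[(a)] If the system is a finite covering, then $\sum_i 1/n_i\ge 1+c$.
\item[(b)] If the system is disjoint, then $\sum_i 1/n_i\le 1-c$.
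\end{enumerate}
\end{theorem}

Thus one constant serves for all solvable groups, and in other groups nothing is asked of the cosets of large index. The number $4$ cannot be lowered, even in $\mathbb Z$ (see \cite{fk}). Nor do (a) and (b) follow from a single statement about approximate partitions: P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba \cite[Section 10]{bbmst} found distinct systems in $\mathbb Z$ with arbitrarily large least modulus, reciprocal sum below $1$, and arbitrarily small uncovered density.

As in \cite{fk}, the gap is governed by what the primes $2$ and $3$ leave uncovered. Call a positive integer \textit{$y$-smooth} if it has no prime factor above $y$. For a subgroup $H$ of finite index, let $H^*$ be the smallest subgroup containing $H$ for which $|G_{H^*}|$ is $3$-smooth, and put
\[
r(H)=[H^*:H].
\]
In an abelian group, $r(H)$ is the largest divisor of $[G:H]$ prime to $6$. Given a system, let $\Delta$ be the density of the set of elements lying in no $C_i$ with $r(H_i)=1$. For a finite system, densities are computed in a finite quotient of $G$. For an infinite disjoint system, we mean $\Delta=1-\sum_{r(H_i)=1}1/n_i$. Our main result has no hypothesis on the group or on the least index.

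\begin{theorem}\label{thmtwo}
There are absolute constants $N_0$ and $c_0>0$ with the following property. Take a distinct system in any group, and suppose that it is a finite covering or that it is disjoint. Let $\xi$ be the sum of $1/n_i$ over those $C_i$ which are not solvable and have $r(H_i)\le N_0$. Then
\[
\Big|\sum_i\frac1{n_i}-1\Big|\ \ge\ c_0\,\Delta-\xi .
\]
\end{theorem}

We have $\xi=0$ if $G$ is solvable, and also if $G$ is a finite group with no nonabelian composition factor of order at most $N_0!$ (see Section~\ref{prelim}). For coverings of $\mathbb Z$ and small $\Delta$, the bound in \cite{fk} has the shape $\exp(-C\Delta^{-1}\log\Delta^{-1})$. The linear dependence in Theorem~\ref{thmtwo} cannot be improved. Indeed, if we multiply a distinct covering of $\mathbb Z$ by $2$ and adjoin the odd integers, then both $\Delta$ and $\sum 1/n_i-1$ are halved.

The case of reciprocal sum exactly $1$ can now be described. Let $T_3$ be the set of $3$-smooth multiples of $3$, and let $T_4$ be the set of even $3$-smooth integers $\ge4$.

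\begin{theorem}\label{thmthree}
Suppose that a disjoint distinct system has $\sum_i1/n_i=1$ and $\xi=0$. Then its set of indices is $\{2,4,8,\dots\}$, or else it is
\[
\{2^h:1\le h\le j\}\cup\{2^jn:n\in T\}\qquad\text{for some $j\ge0$ and $T\in\{T_3,T_4\}$}.
\]
\end{theorem}

All of these sets occur in $\mathbb Z$, where A.~S.~Fraenkel and R.~J.~Simpson \cite{fs} described the systems of this kind that have $3$-smooth moduli. None of the sets is finite, so Theorem~\ref{thmthree} contains Menon's theorem. It also shows that a counterexample to the Herzog--Sch\"onheim conjecture, in any group, must use a nonsolvable coset with $r(H_i)\le N_0$. Since each set has least element at most $4$, the case $G=\mathbb Z$ answers the question of C.~E.~Krukenberg and J.~Beebee discussed at the end of \cite{fk}. We do not prove the Herzog--Sch\"onheim conjecture in full, and we have not computed our constants.

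The plan of treating small primes by the method of E.~Lewis \cite{lewis} and large primes by the distortion method of \cite{bbmst} comes from \cite{fk}. The distortion method developed from work of B.~Hough \cite{hough}, and it was adapted to nilpotent groups in \cite{dgwwx}. For the small primes we use an inequality of Sun \cite{sun}, together with the restrictions on local indices that Menon \cite{menon} applies at the largest prime. The main additions here are a form of Lewis's argument whose error is linear in the overlap, moment estimates which hold in every group and are uniform in $\Delta$, and a substitute for the distortion method for disjoint systems.

\section{Preliminaries}\label{prelim}

Consider a finite distinct system. Factoring out the intersection of all conjugates of the $H_i$ changes none of the quantities defined above, so we take $G$ to be finite. Let $\mu$ be the uniform probability measure on $G$. The letters $\ell$, $p$, $q$ and $y$ denote primes from now on, and $p^-$ and $p^+$ are the primes just before and just after $p$. We put $\Pi_p=\prod_{\ell\le p}(1-1/\ell)^{-1}$, so that $\Pi_p\le p$.

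A nonempty intersection of left cosets is a left coset, and its index is a multiple of each of their indices. Two cosets with coprime indices $n$ and $n'$ always meet, in a set of measure $1/(nn')$.

Let $K_p$ be the normal subgroup generated by all Sylow $\ell$-subgroups of $G$ with $\ell>p$. Then $K_p\le H$ if and only if $|G_H|$ is $p$-smooth. Hence $H^*=HK_3$, and
\begin{equation}\label{rfactor}
r(H)=[K_3:H\cap K_3]=\prod_{\ell\ge5}k_\ell(H),\qquad\text{where } k_\ell(H)=[HK_{\ell^-}:HK_\ell].
\end{equation}
In particular, $H\le H'$ implies $r(H')\mid r(H)$. The orbits of $K_3$ on the cosets of $H$ have length $r(H)$, and $G/K_3$ is solvable by Burnside's theorem. So every nonabelian composition factor of $G_H$ has order at most $r(H)!$, which justifies the remark after Theorem~\ref{thmtwo}.

The \textit{level} of $C_i$ is the least prime $p\ge3$ with $K_p\le H_i$. Level $3$ means $r(H_i)=1$, and a coset of level $p$ has $p$-smooth index. If $C_i$ has level $p\ge5$, we define its \textit{shadow} $\overline C_i$ and its \textit{local index} $k_i$ by
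\[
\overline C_i=C_iK_{p^-},\qquad k_i=k_p(H_i)=[K_{p^-}:H_i\cap K_{p^-}]>1 .
\]
Then $C_i$ occupies the proportion $1/k_i$ of each coset of $K_{p^-}$ in its shadow. We set
\[
\alpha_p=\sum_{C_i\text{ of level }p}\frac{\one_{\overline C_i}}{k_i}.
\]

Local indices are far from arbitrary. Choose a maximal subgroup of $K_{p^-}$ containing $H_i\cap K_{p^-}$, and let $\Gamma_i$ be the primitive group that $K_{p^-}$ induces on its cosets. This is a nontrivial quotient of $K_{p^-}/K_p$, a group which has $p$-smooth order and is generated by its Sylow $p$-subgroups. Therefore
\begin{equation}\label{primitive}
\text{the degree of $\Gamma_i$ divides $k_i$, and the largest prime factor of $|\Gamma_i|$ is $p$.}
\end{equation}
If $C_i$ is solvable, then so is $\Gamma_i$, since it is a section of $G_{H_i}$.

For a finite set $M$ of positive integers, let $\dens(M)$ be the density of the integers divisible by some element of $M$. If the elements of $M$ are $p$-smooth, then by inclusion-exclusion their $p$-smooth multiples have reciprocal sum $\Pi_p\dens(M)$. Thus
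\begin{equation}\label{smoothsum}
\sum_{m\in M}\frac1m\le\Pi_p\dens(M).
\end{equation}
We need the following case of a theorem of Sun \cite[Theorem 3.1]{sun}, which extends a result of C.~A.~Rogers for $\mathbb Z$. If $X_1,\dots,X_h$ are left cosets of indices $m_1,\dots,m_h$ in a finite solvable group, then
\begin{equation}\label{sunineq}
\mu(X_1\cup\dots\cup X_h)\ge\dens(\{m_1,\dots,m_h\}).
\end{equation}
The same then holds for solvable cosets in any finite group, because finitely many such cosets come from a common solvable quotient.

Let $U_p$ be the set of elements lying in no $C_i$ of level at most $p$. It is a union of cosets of $K_p$, and $\mu(U_3)=\Delta$. The \textit{overlap} of the system is
\[
\varepsilon=\sum_i\frac1{n_i}-\mu\Big(\bigcup_iC_i\Big)=\int\max\Big\{0,\sum_i\one_{C_i}-1\Big\}\,d\mu .
\]
This equals $\sum1/n_i-1$ for a covering and $0$ for a disjoint system. As we will have $c_0\le1$, Theorem~\ref{thmtwo} is trivial unless
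\begin{equation}\label{standing}
\Delta>0\qquad\text{and}\qquad\varepsilon\le\Delta,
\end{equation}
and we assume \eqref{standing} in the lemmas below. Let $\nu_3$ be the uniform probability measure on $U_3$, and let $\|\cdot\|_t$ be the norm of $L^t(\nu_3)$.

Lastly, we describe the distortions that we allow. A sequence of measures $\nu_3,\nu_5,\nu_7,\dots$ is \textit{admissible} if $\nu_\ell=g_\ell\,\nu_{\ell^-}$ for each $\ell\ge5$, where $g_\ell:G\to[0,3/2]$ is constant on cosets of $K_\ell$ and has average at most $1$ on each coset of $K_{\ell^-}$. Each $\nu_\ell$ is then uniform on every coset of $K_\ell$. Define
\[
f(m)=\frac{(3/2)^{\Omega(m)}}{m},
\]
where $\Omega(m)$ counts the prime factors of $m$ with multiplicity. This function is completely multiplicative, and $f(m')\le f(m)$ whenever $m\mid m'$. If $C$ is a coset of a subgroup $H\ge K_q$ and $X$ is a coset of $K_3$, then
\begin{equation}\label{cosetbound}
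\nu_q(C\cap X)\le f(r(H))\,\nu_3(X).
\end{equation}
By \eqref{rfactor}, it is enough to check that
\[
\nu_\ell(CK_\ell\cap X)\le f(k_\ell(H))\,\nu_{\ell^-}(CK_{\ell^-}\cap X)\qquad\text{for }5\le\ell\le q.
\]
If $k_\ell(H)=1$, the two sets agree, and we use the bound on the averages of $g_\ell$. Otherwise, the first set occupies the proportion $1/k_\ell(H)$ of each coset of $K_{\ell^-}$ in the second, and we use $g_\ell\le3/2$.

\section{Proofs of Theorems~\ref{thmone}, \ref{thmtwo} and \ref{thmthree}}

We state four lemmas and deduce the theorems from them. The lemmas are proved in Sections~4--7. The first says that solvable cosets of small level leave a definite part of $U_3$ uncovered.

\begin{lemma}\label{smalllevels}
There is an absolute positive integer $A$ such that, for every $y\ge5$, the set $V_y$ of elements lying in no solvable $C_i$ of level at most $y$ satisfies
\[
\mu(V_y)\ge y^{-A}\Delta-57y^2\varepsilon .
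\]
\end{lemma}

The indices need not stay distinct when the system is restricted to a coset of $K_3$. For $r>1$, the number of times the index $r$ occurs in the restriction is the value on that coset of
\[
F_r=\sum_{i:\,r(H_i)=r}\one_{C_iK_3}.
\]
The next lemma bounds these multiplicities on $U_3$, however small $U_3$ may be. It is the reason that Theorem~\ref{thmtwo} is linear in $\Delta$.

\begin{lemma}\label{multiplicity}
For all integers $r>1$ and $t\ge1$, we have $\|F_r\|_t\le3t^2r^{1/t}$.
\end{lemma}

Write $\sigma=1/\log p$. Choosing $t=\lceil\log p\rceil$, we get
\begin{equation}\label{multlog}
\|F_r\|_s\le12\,r^{\sigma}\log^2p\qquad\text{for }1\le s\le\log p .
\end{equation}
In view of \eqref{primitive}, the third lemma shows that few integers can be local indices at a large level.

\begin{lemma}\label{degrees}
Let $D_p$ be the set of degrees of primitive permutation groups whose order has largest prime factor $p$. For all sufficiently large $p$,
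\[
\sum_{d\in D_p}d^{\sigma-1}\ll p^{-1/10}.
\]
\end{lemma}

This is the only place where we use the classification of finite simple groups, and it is not needed for solvable $G$. Lemmas~\ref{multiplicity} and \ref{degrees} lead to our moment estimate.

\begin{lemma}\label{moments}
Let $s$ be a positive integer. If $p$ is sufficiently large in terms of $s$ alone, then every admissible sequence satisfies
\[
\int\alpha_p^s\,d\nu_{p^-}\le p^{-s/11}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
The result for an infinite disjoint system follows from the result for its finite subsystems by taking a limit. So we may use the notation of Section~\ref{prelim} and assume \eqref{standing}.

Put $s=25(A+2)$. We fix a prime $y$, sufficiently large in terms of $A$ for the estimates below. Then we fix $N_0\ge3$ so that
\[
12\sum_{\substack{r>N_0\\ r\text{ is $y$-smooth}}}r^{-1/2}\le\frac{y^{-A}}4 .
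\]
Both $y$ and $N_0$ are absolute constants. For $r>1$, we have
\begin{equation}\label{massinU}
\sum_{i:\,r(H_i)=r}\mu(C_i\cap U_3)=\frac{\Delta\|F_r\|_1}{r},
\end{equation}
and this is at most $12\Delta r^{-1/2}$ by Lemma~\ref{multiplicity} with $t=2$. Hence the nonsolvable cosets of level at most $y$ cover a subset of $U_3$ of measure at most $\xi+y^{-A}\Delta/4$. Lemma~\ref{smalllevels} now gives
\begin{equation}\label{lower}
\mu(U_y)\ge\tfrac34\,y^{-A}\Delta-57y^2\varepsilon-\xi .
\end{equation}

\textit{Coverings.} Let $B_\ell$ be the union of the cosets of level $\ell$. We define an admissible sequence with $g_\ell=0$ on $B_\ell$. For $\ell\le y$, put $g_\ell=1$ off $B_\ell$, so that $\nu_y(G)=\mu(U_y)/\Delta$. For $\ell>y$, consider a coset of $K_{\ell^-}$ in which $B_\ell$ occupies the proportion $\beta<1$, and put
\[
g_\ell=\min\Big\{\frac32,\frac1{1-\beta}\Big\}
\]
on the rest of that coset. A coset of $K_{\ell^-}$ keeps its mass unless $\alpha_\ell>1/3$ on it. Since the system covers $G$, the measure $\nu_\ell$ is zero for large $\ell$. By Markov's inequality and Lemma~\ref{moments},
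\[
\frac{\mu(U_y)}\Delta\le\sum_{p>y}\nu_{p^-}\big(\{\alpha_p>1/3\}\big)\le3^s\sum_{p>y}p^{-s/11}\le\frac{y^{-A}}4 .
\]
Comparing this with \eqref{lower}, we find that
\begin{equation}\label{coverend}
57y^2\varepsilon+\xi\ge\tfrac12\,y^{-A}\Delta .
\end{equation}

\textit{Disjoint systems.} Here $\varepsilon=0$. The preceding argument does not suffice, because a set of large distorted measure can have very small density. Instead we bound the total measure $b_p=\int\alpha_p\,d\mu$ of the cosets of level $p>y$. Each of these cosets lies in $U_y$, and hence so does its shadow.

Call a coset $C_i$ of level $p$ \textit{ordinary} if $\Omega(r(H_i))\le s\log p$. By \eqref{massinU} and \eqref{multlog}, the other cosets of level $p$ have total measure at most
\[
12\Delta(\log p)^2\,(3/2)^{-s\log p}\sum_{r\text{ is $p$-smooth}}f(r)\,r^\sigma\le\Delta\,p^{-s/25},
\]
as the sum is $\prod_{\ell\le p}(1-\frac32\ell^{\sigma-1})^{-1}=(\log p)^{O(1)}$. Lemma~\ref{moments}, with all $g_\ell=1$, shows that
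\[
\int_{\{\alpha_p>p^{-1/20}\}}\alpha_p\,d\mu\le p^{s/20}\,\Delta\,p^{-s/11}\le\Delta\,p^{-s/25}.
\]
So if $R_p\subseteq U_y$ is the union of the shadows of the ordinary cosets of level $p$, then
\begin{equation}\label{bp}
b_p\le p^{-1/20}\mu(R_p)+2\Delta\,p^{-A-2}.
\end{equation}

Disjointness prevents an element from lying in many of the $R_p$. Suppose that $x$ lies in $R_{p_1},\dots,R_{p_j}$, where $y<p_1<\dots<p_j$. Let $C=aH$ be an ordinary coset of level $p_j$ whose shadow contains $x$. Then $k_{p_j}(H)>1$. Next take $\ell=p_h$ with $h<j$, and let $C'$ be a coset of level $\ell$ whose shadow contains $x$. If we had $k_\ell(H)=1$, then $CK_\ell=CK_{\ell^-}$ would contain $xK_{\ell^-}$, which meets $C'$. As $C'K_\ell=C'$, the cosets $C$ and $C'$ would meet. Therefore $k_\ell(H)>1$, and \eqref{rfactor} yields
\[
j\le\Omega(r(H))\le s\log p_j .
\]
(Erd\H os and E.~Szemer\'edi \cite{es} used the number of prime factors in a similar way for disjoint progressions.) It follows that, for every $x$,
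\[
\sum_{p>y}p^{-1/20}\,\one_{R_p}(x)\le\sum_{j\ge1}\max\{y,e^{j/s}\}^{-1/20}\le\frac12 .
\]
Summing \eqref{bp}, we get $\sum_{p>y}b_p\le\frac12\mu(U_y)+2y^{-A-1}\Delta$. With \eqref{lower}, this gives
\begin{equation}\label{packend}
1-\sum_i\frac1{n_i}=\mu(U_y)-\sum_{p>y}b_p\ge\tfrac14\,y^{-A}\Delta-\xi .
\end{equation}
By \eqref{coverend} and \eqref{packend}, the theorem holds with $c_0=y^{-A-2}/114$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmone}]
If $r(H_i)=1$, then $n_i$ is $3$-smooth. The $3$-smooth integers above $4$ have reciprocal sum $11/12$, so $\Delta\ge1/12$. The indices counted in $\xi$ are distinct, $N_0$-smooth and greater than $N$. Since the reciprocals of the $N_0$-smooth numbers have a convergent sum, we can choose $N$ so that $\xi\le c_0/24$. Then we may take $c=c_0/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmthree}]
Theorem~\ref{thmtwo} gives $\Delta=0$. So the cosets with $r(H_i)=1$ account for the whole sum, and every index is $3$-smooth. Suppose first that $2$ is not an index. No two indices are coprime, so they all lie in $T_3$ or all lie in $T_4$. Each of these sets has reciprocal sum exactly $1$, so the indices make up the whole set.

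Suppose instead that $n_1=2$, and let $bH_1$ be the complement of $C_1$. The cosets $b^{-1}C_i$ with $i\ne1$ form a disjoint distinct system in $H_1$, with $3$-smooth indices $n_i/2$ and reciprocal sum $1$. We repeat the argument with this system. Either we reach the first case after $j$ steps, or the process never ends and the indices are $2,4,8,\dots$.
\end{proof}

\section{A proof of Lemma~\ref{smalllevels}}

Cosets of level $3$ are solvable, so the set $V_3$, defined as in the lemma, has measure $\Delta$. Fix $p\ge5$, and let $I$ be the set of $i$ for which $C_i$ is solvable and has level $p$. For $x\in G$, put
\[
M(x)=\{k_i:i\in I,\ x\in\overline C_i\}.
\]
This set depends only on the coset $xK_{p^-}$. Let $L=|G|$. In the group $G\times\mathbb Z/L\mathbb Z$, the set $\overline C_i\times(k_i\mathbb Z/L\mathbb Z)$ is a solvable coset of index $n_i$. Applying \eqref{smoothsum}, and then \eqref{sunineq} to these cosets, we obtain
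\begin{equation}\label{fibrewise}
\sum_{i\in I}\frac1{n_i}\le\Pi_p\dens(\{n_i:i\in I\})\le\Pi_p\int\dens(M(x))\,d\mu(x).
\end{equation}

Two parts of this integral are controlled by the overlap. Every element outside $V_{p^-}$ lies in a coset of level below $p$, so
\[
\int_{G\setminus V_{p^-}}\dens(M(x))\,d\mu(x)\le\int_{G\setminus V_{p^-}}\sum_{i\in I}\frac{\one_{\overline C_i}}{k_i}\,d\mu=\sum_{i\in I}\mu(C_i\setminus V_{p^-})\le\varepsilon .
\]
Also, if $M(x)$ contains both $7$ and $8$, then at least $1/56$ of $xK_{p^-}$ is covered twice. The set of such $x$ therefore has measure at most $56\varepsilon$.

For all other $x$, we claim that
\begin{equation}\label{theta}
\Pi_p\dens(M(x))\le\theta_p,\qquad\text{where }\ \theta_p\le0.98\ \text{ and }\sum_{5\le p\le y}\theta_p\ll\log y,
\end{equation}
and $\theta_p$ depends only on $p$. Granting this, \eqref{fibrewise} gives
\[
\mu(V_p)\ge(1-\theta_p)\,\mu(V_{p^-})-57p\,\varepsilon .
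\]
We have $1-\theta\ge e^{-4\theta}$ for $0\le\theta\le0.98$, so $\prod_{5\le p\le y}(1-\theta_p)\ge y^{-A}$ for an absolute $A$. The lemma follows by iteration.

It remains to prove \eqref{theta}. For $p\ne7$, the quantities we estimate are those in \cite{menon}. A solvable primitive group has prime power degree $q^e$ and embeds in $\mathrm{AGL}_e(q)$. If the largest prime factor of its order is $p$, then either $q=p$, or else $q<p$ and $e\ge\ord_p(q)$, the order of $q$ modulo $p$. By \eqref{primitive}, each element of $M(x)$ is thus a $p$-smooth multiple of $p$ or of some $q^{\ord_p(q)}$ with $q<p$. For $p\ne7$, we may therefore take
\[
\theta_p=\Pi_p\bigg(\frac1p+\Big(1-\frac1p\Big)S_p\bigg)=\frac{\Pi_{p^-}}{p-1}+\Pi_{p^-}S_p,
\qquad\text{where } S_p=\sum_{q<p}q^{-\ord_p(q)} .
\]
Note that $q^{\ord_p(q)}>p$, and that $\ord_p(q)\ge3$ because $p\nmid q^2-1$.

For $p=5$, we get $\theta_5=3(1/4+1/16+1/81)<0.975$.

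For $11\le p\le37$, we have $\ord_p(2)\ge5$, so
\[
S_p\le\frac1{32}+\frac1{27}+\sum_{5\le q\le31}q^{-3}<0.082 .
\]
The ratio $\Pi_{p^-}/(p-1)$ decreases as $p$ increases, and it equals $0.4375$ at $p=11$. Since $\Pi_{31}<6.55$, we get $\theta_p<0.4375+6.55\cdot0.082<0.975$.

For $p\ge41$, we have $\Pi_p<e^\gamma(\log p)(1+1/\log^2p)<2\log p$ by \cite[(3.30)]{rs}. Also,
\[
S_p\le\int_1^\infty\min\{p^{-1},t^{-3}\}\,dt=\frac32\,p^{-2/3}-\frac1p .
\]
Hence $\theta_p<3p^{-2/3}\log p<0.94$.

For $p=7$, we use that $M(x)$ omits $7$ or $8$. Its elements are $7$-smooth multiples of $7$, $8$, $3^6$ or $5^6$. If $7\notin M(x)$, we can replace $7$ in this list by $14,21,35,49$. If $8\notin M(x)$, we can replace $8$ by $16,24,40$. Now
\begin{align*}
\dens(\{8,14,21,35,49\})&=\frac18+\frac17\Big(\frac{27}{35}-\frac18\Big)<0.2174,\\
\dens(\{7,16,24,40\})&=\frac17+\frac67\cdot\frac18\cdot\frac{11}{15}<0.2215 .
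\end{align*}
In both cases $\Pi_7\dens(M(x))<\frac{35}8(0.2215+3^{-6}+5^{-6})<0.98$, and we take $\theta_7=0.98$.

Finally, $q^e-1$ has at most $\log_2(q^e)$ prime factors, so
\[
\sum_{p\ge5}S_p\le\sum_q\sum_{e\ge3}\frac{\log_2(q^e)}{q^e}<\infty .
\]
Mertens' estimates give $\sum_{5\le p\le y}\theta_p\ll\sum_{5\le p\le y}(1/p+S_p)\log p\ll\log y$. This proves \eqref{theta}.

\section{A proof of Lemma~\ref{multiplicity}}

The reciprocal sum of the whole system is at most $1+\varepsilon$, and the cosets of level $3$ contribute at least $1-\Delta$ to it. By \eqref{standing}, the other cosets contribute at most $2\Delta$.

For fixed $r>1$, the cosets $C_iK_3$ appearing in $F_r$ have distinct $3$-smooth indices $n_i/r$. Let $M$ be the set of these indices, so that
\[
W=\sum_{m\in M}\frac1m\le2r\Delta .
\]
Let $Z$ be a random $3$-smooth integer which takes the value $z$ with probability $1/(3z)$. A $3$-smooth integer $m$ divides $Z$ with probability $1/m$. Therefore
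\[
\int F_r^t\,d\mu\le\sum_{m_1,\dots,m_t\in M}\frac1{\lcm(m_1,\dots,m_t)}=\mathbb E\bigg[\Big(\sum_{m\in M}\one_{m\mid Z}\Big)^t\bigg].
\]
Sorting the divisors $m$ of $Z$ by the quotient $h=Z/m$, we can write the inner sum as $\sum_h\one_{Z\in hM}$, with $h$ running over the $3$-smooth integers. The event $Z\in hM$ has probability $W/(3h)$. By Minkowski's inequality,
\[
\|F_r\|_t\le\Big(\frac{W}{3\Delta}\Big)^{1/t}\sum_hh^{-1/t}\le\frac{r^{1/t}}{(1-2^{-1/t})(1-3^{-1/t})}.
\]
Concavity gives $1-2^{-1/t}\ge1/(2t)$ and $1-3^{-1/t}\ge2/(3t)$, and the lemma follows.

\section{A proof of Lemma~\ref{degrees}}

The scarcity of primitive degrees was established by P.~J.~Cameron, P.~M.~Neumann and D.~N.~Teague \cite{cnt}. We need a version which keeps track of the largest prime, and we derive it from standard facts.

Let $\mathcal L$ be the set of simple groups of Lie type other than the groups $\mathrm{PSL}_2(\ell)$ with $\ell$ prime. We count the Tits group as sporadic. Let $E$ consist of the perfect powers, the orders of the nonabelian finite simple groups, and the indices of the proper subgroups of the sporadic groups and of the groups in $\mathcal L$. We first show that
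\begin{equation}\label{esum}
\sum_{d\in E}d^{-0.9}<\infty .
\end{equation}
Convergence is clear for the perfect powers, for the sporadic groups, and for the orders of the alternating groups and the groups $\mathrm{PSL}_2(\ell)$. What remains are the indices in groups $S\in\mathcal L$, which include their orders.

Let $S$ have untwisted rank $\rho$ and field parameter $Q$. Each pair $(\rho,Q)$ gives $O(1)$ groups. We have $|S|\le Q^{4\rho^2}$, and every proper subgroup of $S$ has index at least $x=Q^\rho/2$; see the tables of orders and minimal degrees in \cite[Chapter 5]{kl}. If $\rho\le10$, the divisor bound shows that $S$ contributes $O(Q^{-0.8\rho})$ to \eqref{esum}. These contributions have a finite sum, because $Q$ is a proper prime power when $\rho=1$. If $\rho\ge11$, we use that $|S|$ has $O(\log^2x)$ prime factors. The contribution of $S$ is at most
\[
x^{-0.2}\prod_{\ell\,\mid\,|S|}(1-\ell^{-0.7})^{-1}\le x^{-0.2}\exp\big(O((\log x)^{0.6})\big)\ll Q^{-\rho/10},
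\]
and these contributions also have a finite sum. This proves \eqref{esum}.

Now let $p$ be large, so that $\sigma\le0.1$. Let $\Gamma$ be a primitive group of degree $d$ whose order has largest prime factor $p$. Then $d$ is $p$-smooth and $d\ge p$. By the O'Nan--Scott theorem \cite[Chapter 4]{dm}, either $\Gamma$ is almost simple, or $d$ is a prime, a perfect power, or the order of a nonabelian simple group. In the almost simple case, $d$ is the index of a proper subgroup of the socle. By the classification, there are four cases to consider.

If $d$ is prime, then $d=p$, which contributes $e/p$ to the sum in the lemma.

If $d\in E$, then $d^{\sigma-1}\le e\,p^{-0.1}d^{-0.9}$. By \eqref{esum}, these degrees contribute $O(p^{-1/10})$.

If the socle is $\mathrm{PSL}_2(\ell)$, then $\ell=p$ and $d\mid p^3-p$. By the divisor bound, these degrees contribute $O(p^{-1/2})$.

If the socle is alternating, then $\Gamma$ is the alternating or symmetric group on $m$ letters, with $p\le m<p^+$. If the point stabilizer is intransitive on the letters, then $d=\binom mj$ for some $1\le j\le m/2$. For each $m$, such degrees contribute $O(p^{-1}+m\cdot m^{-1.8})=O(p^{-0.8})$. If the stabilizer is transitive on the letters, then $d\ge2^{m/4}$. For a primitive stabilizer this follows from Bochert's bound \cite[Theorem 3.3B]{dm}. For a stabilizer with $b$ blocks of size $a$, it follows from $d\ge(b!)^{a-1}$. Since $m!$ has $e^{o(m)}$ divisors, these degrees also contribute $O(p^{-0.8})$ for each $m$. By a theorem of A.~E.~Ingham \cite{ingham}, there are $p^+-p\ll p^{2/3}$ values of $m$. So the total in this case is $O(p^{-2/15})$, and the lemma is proved.

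\section{A proof of Lemma~\ref{moments}}

Put $q=p^-$, and suppose that $\log p\ge10s$. Implied constants may depend on $s$. For a coset $C_i$ of level $p$, let $m_i=r(H_iK_q)$. Then $m_i$ is $q$-smooth and $r(H_i)=m_ik_i$.

Let $X$ be a coset of $K_3$, and let $C_{i_1},\dots,C_{i_s}$ have level $p$. The intersection of their shadows misses $X$ unless $X\subseteq C_{i_j}K_3$ for every $j$. When this intersection is nonempty, it is a coset of a subgroup $H\ge K_q$, and $r(H)$ is divisible by each $m_{i_j}$. So \eqref{cosetbound} gives
\[
\nu_q\big(\overline C_{i_1}\cap\dots\cap\overline C_{i_s}\cap X\big)\le f\big(\lcm(m_{i_1},\dots,m_{i_s})\big)\,\nu_3(X).
\]
The number of $i$ with $X\subseteq C_iK_3$ and with prescribed values $m_i=u$ and $k_i=v$ is at most the value of $F_{uv}$ on $X$. Expanding $\alpha_p^s$ and summing over $X$, we obtain
\[
\int\alpha_p^s\,d\nu_q\le\sum_{u_1,\dots,u_s}\ \sum_{v_1,\dots,v_s}\frac{f(\lcm(u_1,\dots,u_s))}{v_1\cdots v_s}\int F_{u_1v_1}\cdots F_{u_sv_s}\,d\nu_3 .
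\]
Here the $u_j$ run over the $q$-smooth integers. By \eqref{primitive}, the $v_j$ may be taken to run over the $p$-smooth multiples of elements of $D_p$. H\"older's inequality and \eqref{multlog} now yield
\begin{equation}\label{split}
\int\alpha_p^s\,d\nu_q\ll(\log p)^{2s}\Big(\sum_vv^{\sigma-1}\Big)^s\sum_{u_1,\dots,u_s}(u_1\cdots u_s)^\sigma f\big(\lcm(u_1,\dots,u_s)\big).
\end{equation}

Since $\ell^\sigma\le e$ for $\ell\le p$, Lemma~\ref{degrees} shows that
\[
\sum_vv^{\sigma-1}\le\prod_{\ell\le p}(1-\ell^{\sigma-1})^{-1}\sum_{d\in D_p}d^{\sigma-1}\ll p^{-1/10}\log^3p .
\]
The last sum in \eqref{split} is an Euler product, and its factor at $\ell$ is at most
\[
1+\sum_{j\ge1}(j+1)^sz_\ell^j,\qquad\text{where } z_\ell=\frac{3\ell^{s\sigma}}{2\ell}.
\]
As $s\sigma\le0.1$, we have $z_\ell\le\frac32\cdot2^{-0.9}<0.81$. We also have $z_\ell\le3e^s/(2\ell)$. Thus the factor is $1+O(1/\ell)$, and the product is $(\log p)^{O(1)}$. The right side of \eqref{split} is therefore $\ll p^{-s/10}(\log p)^{O(1)}$, which proves the lemma for large $p$.

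\section{Concluding remarks}

It is natural to ask whether $\xi$ can be deleted from Theorem~\ref{thmtwo}. By the proof of Theorem~\ref{thmthree}, this would settle the Herzog--Sch\"onheim conjecture. Lemmas~\ref{multiplicity}, \ref{degrees} and \ref{moments} need no solvability, so the question concerns only Lemma~\ref{smalllevels}.

That lemma rests on \eqref{sunineq}, and \eqref{sunineq} fails in every finite nonsolvable group. By a theorem of J.~G.~Thompson \cite[Corollary 3]{thompson}, such a group $G$ contains nontrivial elements $a$, $b$ and $g$ with $abg=1$ whose orders $u$, $v$ and $w$ are pairwise coprime. Each of the three elements $1$, $a$ and $ab$ lies in two of the cosets $\langle a\rangle$, $a\langle b\rangle$ and $\langle g\rangle$. The union of these cosets thus has at most $u+v+w-3$ elements, whereas \eqref{sunineq} would require $u+v+w-2$. Hence \eqref{sunineq} characterizes the solvable groups among the finite groups, and removing $\xi$ will require a different lower bound for unions of cosets.

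\begin{thebibliography}{99}

\bibitem{bbmst} P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba, \textit{On the Erd\H os covering problem: the density of the uncovered set}, Invent. Math. 228 (2022), 377--414.

\bibitem{bff} M.~A.~Berger, A.~Felzenbaum and A.~S.~Fraenkel, \textit{The Herzog--Sch\"onheim conjecture for finite nilpotent groups}, Canad. Math. Bull. 29 (1986), 329--333.

\bibitem{cnt} P.~J.~Cameron, P.~M.~Neumann and D.~N.~Teague, \textit{On the degrees of primitive permutation groups}, Math. Z. 180 (1982), 141--149.

\bibitem{dm} J.~D.~Dixon and B.~Mortimer, \textit{Permutation Groups}, Springer, 1996.

\bibitem{dgwwx} L.~Duan, Z.~Ge, B.~Wang, C.~Wang and B.~Xue, \textit{On covering systems over finite nilpotent groups and lattices}, arXiv:2611.03290.

\bibitem{erdos1952} P.~Erd\H os, \textit{On a problem concerning congruence systems} (in Hungarian), Mat. Lapok 3 (1952), 122--128.

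\bibitem{erdos1973} P.~Erd\H os, \textit{R\'esultats et probl\`emes en th\'eorie des nombres}, S\'eminaire Delange--Pisot--Poitou 14 (1972/73), Exp. 24.

\bibitem{es} P.~Erd\H os and E.~Szemer\'edi, \textit{On a problem of P.~Erd\H os and S.~Stein}, Acta Arith. 15 (1968), 85--90.

\bibitem{fk} M.~Filaseta and A.~Kalogirou, \textit{Covering systems with the sum of the reciprocals of the moduli close to $1$}, arXiv preprint, July 2024.

\bibitem{fkk} M.~Filaseta, A.~Kalogirou and J.~Klein, \textit{Results for distinct covering systems with a prime minimum modulus $q\ge11$}, arXiv:2610.34541.

\bibitem{fs} A.~S.~Fraenkel and R.~J.~Simpson, \textit{On infinite disjoint covering systems}, Proc. Amer. Math. Soc. 119 (1993), 5--9.

\bibitem{hs} M.~Herzog and J.~Sch\"onheim, \textit{Research problem no.~9}, Canad. Math. Bull. 17 (1974), 150.

\bibitem{hough} B.~Hough, \textit{Solution of the minimum modulus problem for covering systems}, Ann. of Math. 181 (2015), 361--382.

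\bibitem{ingham} A.~E.~Ingham, \textit{On the difference between consecutive primes}, Quart. J. Math. 8 (1937), 255--266.

\bibitem{kl} P.~Kleidman and M.~Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{lewis} E.~Lewis, \textit{Infinite covering systems of congruences which don't exist}, Proc. Amer. Math. Soc. 124 (1996), 355--360.

\bibitem{menon} M.~Menon, \textit{The Herzog--Sch\"onheim conjecture for solvable groups}, arXiv:2611.11002.

\bibitem{oh} C.~B.~Owens and G.~L.~W.~Hart, \textit{The Herzog--Sch\"onheim conjecture for almost simple groups}, arXiv:2612.23369.

\bibitem{rs} J.~B.~Rosser and L.~Schoenfeld, \textit{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.

\bibitem{sun} Z.-W.~Sun, \textit{On the Herzog--Sch\"onheim conjecture for uniform covers of groups}, J. Algebra 273 (2004), 153--175.

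\bibitem{thompson} J.~G.~Thompson, \textit{Nonsolvable finite groups all of whose local subgroups are solvable}, Bull. Amer. Math. Soc. 74 (1968), 383--437.

\end{thebibliography}

\end{document}
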